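\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\epsilon}
\newcommand{\ct}{\mathbin{\lrcorner}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}

\title{A Central Limit Theorem and an Invariance Principle\\ for Polynomials on Convex Bodies}
\author{Claude}
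\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klartag's central limit theorem describes a typical linear function on a convex body. The generalized CLT of Jiang, Lee and Vempala describes one quadratic function on a product of two bodies. We treat polynomials of any fixed degree on an arbitrary body. Every isotropic log-concave measure in $\R^n$ has a list of $O(n)$ symmetric tensors that take over the role of independent coordinates. A polynomial on which each of them has low influence is distributed almost like a polynomial of Gaussian variables. If its contractions are small, it is almost normal. If it is annihilated by $O(n)$ fixed differential operators, the measure can be replaced by the standard Gaussian. This extends the theorem of de Jong and the invariance principle of Rotar' and Mossel--O'Donnell--Oleszkiewicz to convex bodies, with no assumption of independence or symmetry. The constants depend only on the degree and the accuracy, and the order $n$ is optimal.
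\end{abstract}

\section{Introduction}

In many respects, a random point of a high-dimensional convex body imitates a vector with independent coordinates. Call a random vector \emph{log-concave} if it has a density $e^{-V}$ with $V:\R^n\to\R\cup\{\infty\}$ convex, and \emph{isotropic} if it is centered with identity covariance. The best known instance of the imitation concerns linear functions.

\begin{thm}[Klartag \cite{Kla07}]\label{thm:klartag}
There is a sequence $c_n\to0$ with the following property. If $X$ is isotropic and log-concave in $\R^n$, then $\langle X,\theta\rangle$ is within $c_n$ of $N(0,1)$ in total variation for all $\theta\in S^{n-1}$ outside a set of normalized measure $c_n$.
\end{thm}

Jiang, Lee and Vempala \cite{JLV} went one step beyond linear functions. They conjectured that the inner product of two independent isotropic log-concave vectors is within $O(1)$ of $N(0,n)$ in the Wasserstein distance $W_2$. They also showed that polynomial progress on this question is equivalent to polynomial progress on the Kannan--Lov\'asz--Simonovits (KLS) conjecture. Both questions have now been answered. Liu \cite{Liu} proved their conjecture, along with a version for all bilinear forms in two independent vectors, and KLS was proved in \cite{BKL,SZ,BK}; see also \cite{Mil}.

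For independent coordinates, the Gaussian behavior extends to polynomials of every degree. Two theorems describe it. A multilinear polynomial with low influences has almost the same law as in Gaussian space \cite{Rot,MOO}. Such a polynomial is almost normal when the contractions of its coefficient tensor are small \cite{dJ,NP,NPR}. The words ``multilinear'' and ``influence'' refer to the coordinates, and a convex body comes with none. Even for linear functions, the Berry--Esseen theorems of \cite{MM,Kla09} obtain their coordinates from a symmetry assumption. In this paper we show that suitable coordinates always exist.

We need some notation. We write $|T|$ for the Euclidean norm of a tensor, and $T\ct S$ for the contraction of a symmetric tensor $T$ with a tensor $S$ of lower or equal order. Splitting the indices of $T$ into two nonempty groups turns it into a matrix. Let $\Delta(T)$ be the largest operator norm of such a matrix, with $\Delta(T)=0$ for vectors.

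\begin{defn}\label{def:coef}
Fix $X$. The \emph{coefficient tensors} of a polynomial $f$ of degree at most $d$ are $T_j=\frac1{j!}\E\nabla^jf(X)$, for $1\le j\le d$. For a symmetric tensor $u$ of order $l$, put
\[
\|f\|^2=\sum_{j}|T_j|^2,\qquad \Delta(f)=\max_j\Delta(T_j),\qquad \Inf_u(f)=\sum_{j\ge l}|T_j\ct u|^2 .
\]
\end{defn}

We will see that $\Var f(X)\le C_d\|f\|^2$. Suppose that $X$ has independent coordinates, $f$ is multilinear and $u$ is a coordinate vector. Then $\|f\|^2$ and $\Inf_u(f)$ are the variance and the usual influence, up to factors depending on $d$. For a homogeneous Gaussian chaos, $\Delta(f)\to0$ is the necessary and sufficient condition for asymptotic normality due to Nualart and Peccati \cite{NP}.

Our first result says that this condition remains sufficient on every convex body, once $O(n)$ exceptional directions are avoided. The space of polynomials itself has dimension of order $n^d$.

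\begin{thm}[Polynomial CLT]\label{thm:clt}
For every $d\ge1$ and $\eps>0$ there are $\delta,C>0$ such that the following holds in every dimension $n$. For each isotropic log-concave $X$ in $\R^n$ there is a family $\cU$ of at most $Cn$ symmetric unit tensors, of orders between $1$ and $d$, with this property. If $f$ has degree at most $d$, $\|f\|\le1$, $\Delta(f)\le\delta$, and $|\langle T_l,u\rangle|\le\delta$ for every $l$ and every $u\in\cU$ of order $l$, then
\[
W_2\big(f(X),\,N(\E f(X),\Var f(X))\big)\le\eps .
\]
\end{thm}

Without the condition on $\Delta(f)$, the limit is a Gaussian chaos.

\begin{thm}[Low influences give Gaussian chaos]\label{thm:chaos}
For every $d\ge1$ and $\eps>0$ there are $\delta,C>0$ such that each isotropic log-concave $X$ in $\R^n$ has a family $\cU$ of at most $Cn$ symmetric unit tensors, of orders between $1$ and $d$, with this property. If $f$ has degree at most $d$, $\|f\|\le1$ and $\Inf_u(f)\le\delta$ for all $u\in\cU$, then there is a polynomial $\Psi$ of degree at most $d$ in a finite-dimensional Gaussian vector $\zeta$ such that $W_2(f(X),\Psi(\zeta))\le\eps$.
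\end{thm}

In general one cannot take $\Psi=f$, as the example $|x|^2/\sqrt n$ on the cube shows. For product measures, the remedy is multilinearity, that is, the $n$ equations $\partial_i^2f=0$. Our main theorem shows that $O(n)$ differential equations suffice for every convex body. Throughout, $G$ is a standard Gaussian vector in $\R^n$.

\begin{thm}[Invariance principle]\label{thm:inv}
For every $d\ge1$ and $\eps>0$ there are $\delta,C>0$ such that each isotropic log-concave $X$ in $\R^n$ has
\begin{itemize}
\item at most $Cn$ homogeneous differential operators $D_i$ with constant coefficients, of orders between $2$ and $d$, and
\item at most $Cn$ unit vectors $u_i$,
\end{itemize}
with this property. If $f$ has degree at most $d$, $\Var f(G)\le1$, and $D_if=0$ and $\E(\partial_{u_i}f(G))^2\le\delta$ for all $i$, then
\[
W_2\big(f(X),f(G)\big)\le\eps .
\]
\end{thm}

The equations $D_if=0$ impose $O(n^{d-1})$ linear conditions, the same order as multilinearity. Theorem~\ref{thm:inv2} below allows them to hold only approximately. From it we deduce that Theorem~\ref{thm:klartag} extends, in $W_2$, from linear functions to all harmonic polynomials. We know of no earlier invariance principle for polynomials of an arbitrary isotropic log-concave vector.

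\begin{remark}[Optimality]
The order $n$ cannot be reduced. On the cube, each $f(x)=x_i$ is at a fixed positive distance from the normal law. A unit vector has inner product above $\delta$ with at most $\delta^{-2}$ coordinate vectors, so Theorem~\ref{thm:clt} needs $|\cU|\ge\delta^2n$ when $\eps$ is small.

Tensors of order greater than one are also needed. Let $X$ be the isotropic multiple of $G$ conditioned on $|G|^2\le n$, and let $f(x)=|x|^2/\sqrt n$. Then $T_1=0$, $\|f\|=1$ and $\Delta(f)=n^{-1/2}$. All linear functions of $X$ are asymptotically normal, but $\E f(X)-f(X)$ converges to a centered half-normal law.
\end{remark}

\begin{remark}[Scope]
The theorems are dimension-free but qualitative: we give no rate for $\delta(d,\eps)$ or $C(d,\eps)$. In particular, they do not reproduce the known sharp rates for linear and bilinear forms. In Theorems~\ref{thm:clt} and~\ref{thm:chaos} the error is measured against $\|f\|$, which can be much larger than the standard deviation of $f(X)$. Log-concavity is used only through the Poincar\'e inequality. Hence all results hold for any isotropic vector satisfying that inequality, with constants that also depend on its Poincar\'e constant.
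\end{remark}

There are three steps in the proofs.
\begin{enumerate}
\item We expand moments of polynomials in diagrams built from the cumulant tensors of $X$. When contractions are small, a connected diagram on three or more tensors is negligible unless it consists of a single cumulant (Section~\ref{sec:diagrams}).
\item The surviving diagrams are values of one trilinear form, whose squared norm is $O(n)$. We show that it can be large in only $O(n)$ nearly orthogonal directions. These directions form $\cU$ (Section~\ref{sec:clt}).
\item Gaussian polynomials of degree three or more need not be determined by their moments. We therefore break $f$ into pieces with small contractions, and prove that the pieces inherit the hypotheses on $f$ (Sections~\ref{sec:chaos} and~\ref{sec:inv}).
\end{enumerate}

Several ingredients come from earlier work. Appell polynomials and dimension-free cumulant bounds are central to the proofs of KLS in \cite{SZ,BKL,BK}; here we use the easy converse direction. The diagram formula is that of Giraitis and Surgailis \cite{GS}. Bounding a tensor network by ordering its vertices goes back to Mingo and Speicher \cite{MS}. The decomposition in the third step is a compactness version of the regularity lemma of De and Servedio \cite{DS}; see also \cite{HMP}. The comparison of Gram matrices in Lemma~\ref{lem:tri} resembles the criterion of Duan and Guo for probabilistic cloning \cite{DG}.

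\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Definitions}

Let $\T_j=(\R^n)^{\otimes j}$, and let $\Sym_j\subset\T_j$ be the symmetric tensors. We refer to the indices of a tensor as its \emph{legs}. Splitting the legs into two groups gives a matrix, called a \emph{flattening}. It is \emph{proper} if both groups are nonempty. Every flattening of $T$ has operator norm at most $|T|$, and every proper one has operator norm at most $\Delta(T)$. If a matrix of operator norm $a$ is applied to some of the legs of a tensor $W$, the result has norm at most $a|W|$.

The singular value decomposition of a flattening has the form $T=\sum_a\alpha_a\,y_a\otimes t_a$, where $(y_a)$ and $(t_a)$ are orthonormal and $\sum_a\alpha_a^2=|T|^2$. We write $S\odot T$ for the symmetrization of $S\otimes T$. No constant in this paper depends on $n$ or $X$.

\subsection{Log-concave measures and Appell polynomials}

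\begin{thm}[KLS; \cite{BKL,SZ,BK}]\label{thm:kls}
There is a universal constant $K$ such that $\Var\, g(X)\le K\,\E|\nabla g(X)|^2$ for every isotropic log-concave $X$ and every locally Lipschitz $g$ with $\E g(X)^2<\infty$.
\end{thm}

The function $\Lambda(z)=\log\E e^{\langle z,X\rangle}$ is finite near the origin. The \emph{cumulant tensors} are $\kappa_m=\nabla^m\Lambda(0)$, so that $\kappa_1=0$ and $\kappa_2=I$. The \emph{Appell polynomials} $A_j(x)\in\Sym_j$ are defined by
\begin{equation}\label{eq:appell}
e_z(x):=e^{\langle z,x\rangle-\Lambda(z)}=\sum_{j\ge0}\frac1{j!}\langle A_j(x),z^{\otimes j}\rangle .
\end{equation}
For $T\in\T_j$ we put $A[T]=\langle T,A_j\rangle$. This depends only on the symmetrization of $T$. We use the same symbol for the random variable $A[T](X)$. For $T\in\Sym_j$ with $j\ge1$, equation \eqref{eq:appell} gives
\begin{equation}\label{eq:rules}
\E A[T]=0,\qquad \partial_vA[T]=jA[T\ct v],\qquad A[T]=e^{-\Lambda(\nabla)}\langle T,x^{\otimes j}\rangle .
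\end{equation}
Consequently $f=\E f(X)+\sum_jA[T_j]$, with $T_j$ as in Definition~\ref{def:coef}. When $X=G$ these are the Hermite polynomials, and we write $H[T]$ for $A[T]$.

The next two lemmas are proved in Appendix~\ref{app}.

\begin{lem}\label{lem:appell}
For $T\in\T_j$ we have $\E A[T]^2\le K^j(j!)^2|T|^2$.
\end{lem}

\begin{lem}\label{lem:cum}
For $m\ge2$ we have $\Delta(\kappa_m)\le C_m$ and $|\kappa_m|^2\le C_m^2\,n$.
\end{lem}

For $m=3$, the second bound is the third moment estimate $\E\langle X,X'\rangle^3=O(n)$ studied in \cite{JLV}, where $X'$ is an independent copy of $X$.

\subsection{Distance between probability measures}

The distance $W_2(U,V)$ is the infimum of $(\E|U-V|^2)^{1/2}$ over all couplings. Convergence in $W_2$ is equivalent to convergence in law together with convergence of second moments. A Gaussian vector, possibly degenerate, is determined by its moments. This gives part (a) of the next lemma, and part (b) follows from (a) by contradiction.

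\begin{lem}[Method of moments]\label{lem:mom}
\begin{enumerate}
\item[(a)] Suppose that all mixed moments of a sequence of random vectors $Y$ in $\R^q$ converge to those of a Gaussian vector $\zeta$. Then $\Psi(Y)\to\Psi(\zeta)$ in $W_2$ for every polynomial $\Psi$.
\item[(b)] For all $V,\eps>0$ there are $R$ and $\xi>0$ with this property. A random variable with variance at most $V$, whose cumulants of orders $3,\dots,R$ are at most $\xi$ in absolute value, is within $\eps$ in $W_2$ of the normal law with the same mean and variance.
\end{enumerate}
\end{lem}

\section{Cumulant Diagrams}\label{sec:diagrams}

\subsection{The expansion and its basic properties}

Let $T^1,\dots,T^r$ be tensors of positive orders. A \emph{diagram} $\pi$ is a partition of the set of all their legs in which every block meets at least two of the tensors. Its \emph{value} $\val(\pi)$ is the number obtained by contracting the legs of each block $B$ with a copy of $\kappa_{|B|}$. We view $\pi$ as a bipartite multigraph whose vertices are the tensors and the blocks, and whose edges are the legs. The value is the product of the values of the connected components.

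\begin{lem}[Diagram formula \cite{GS}]\label{lem:formula}
The expectation $\E\prod_aA[T^a]$ is the sum of the values of all diagrams. The joint cumulant of $A[T^1],\dots,A[T^r]$ is the sum of the values of the connected diagrams.
\end{lem}

\begin{proof}
We have $\E\prod_ae_{z_a}(X)=\exp\big(\Lambda(\sum_az_a)-\sum_a\Lambda(z_a)\big)$. Differentiate at the origin, once in $z_a$ for each leg of $T^a$. The chain rule gives a sum over partitions of the legs, in which each block contributes a derivative of the exponent. That derivative is zero if the block involves a single $z_a$, and is $\kappa_{|B|}$ otherwise. This proves the first claim. The second follows because values factor over components.
\end{proof}

\subsection{Bounding a diagram}

For $l<m$, let $K_{m,l}:\T_l\to\T_{m-l}$ be the flattening $S\mapsto\kappa_m\ct S$. For a symmetric tensor $T$ of order at least $l$, we write $K_{m,l}T$ for the result of applying this map to $l$ of its legs.

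\begin{lem}\label{lem:net}
Let $\pi$ be a diagram on symmetric tensors $T^1,\dots,T^r$ of norm at most $1$. The following hold with a constant $C$ that depends only on the total number of legs.
\begin{enumerate}
\item[(a)] $|\val(\pi)|\le C$.
\item[(b)] If $\pi$ is connected, $r\ge3$, and there are at least two blocks, then $|\val(\pi)|\le C\max_a\Delta(T^a)$.
\item[(c)] If a block of size $m$ contains exactly $l\ge1$ legs of $T^a$, then $|\val(\pi)|\le C|K_{m,l}T^a|$.
\end{enumerate}
\end{lem}

\begin{proof}
Arrange the vertices on a line so that each block lies between the first and the last tensor that it meets. This is possible for every order of the tensors, because each block meets at least two of them.

Now perform the contractions from left to right. At each moment we hold a tensor whose legs are the edges crossing the current position. We start with the number $1$ and finish with $\val(\pi)$. Passing a vertex applies its flattening from incoming to outgoing edges. For a block this flattening is proper, so by Lemma~\ref{lem:cum} the norm grows by at most a constant factor. For a tensor $T^a$ the factor is at most $1$, and it is at most $\Delta(T^a)$ if $T^a$ has both incoming and outgoing edges. This proves (a). For (c), put $T^a$ first and the given block second.

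For (b), we claim that there are distinct tensors $a,v,b$ and distinct blocks $B,B'$ such that $B$ meets $a$ and $v$, while $B'$ meets $v$ and $b$. Since $\pi$ is connected and has two blocks, some tensor $v$ meets two blocks. If the claim fails with this $v$ in the middle, then every block at $v$ meets only $v$ and one fixed tensor $a$. In that case $a$ also meets two blocks. If the claim also fails with $a$ in the middle, then every block at $a$ meets only $a$ and $v$. These two tensors then form a component, contradicting $r\ge3$.

Given the claim, put $a$ first and $b$ last. Place $B$ directly after $a$ and $B'$ directly before $b$. Then $v$ has an incoming edge from $B$ and an outgoing edge to $B'$, which gives the factor $\Delta(v)$.
\end{proof}

Lemmas~\ref{lem:formula} and~\ref{lem:net} show that the $r$-th cumulant of a polynomial of degree at most $d$ with $\|f\|\le1$ satisfies, for $r\ge3$,
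\begin{equation}\label{eq:star}
\mathrm{cum}_r(f(X))=\sum_{j_1,\dots,j_r=1}^d\big\langle\kappa_{j_1+\dots+j_r},\,T_{j_1}\otimes\dots\otimes T_{j_r}\big\rangle+O_{d,r}(\Delta(f)).
\end{equation}

\section{From Cumulant Bounds to the Polynomial CLT}\label{sec:clt}

It remains to control the main term of \eqref{eq:star}. We group its factors into three, so that a single trilinear form handles all values of $r$.

\subsection{Tensor inequalities}

\begin{lem}\label{lem:tri}
Let $\cK$ be a symmetric trilinear form on a Euclidean space $H$, with $|\cK(x,\cdot,\cdot)|\le|x|$ for all $x$. Let $\eta>0$, and let $\theta_1,\dots,\theta_N$ be unit vectors such that $\|\cK(\theta_i,\cdot,\cdot)\|_\op\ge\eta$ for all $i$, and $|\langle\theta_i,\theta_j\rangle|\le\eta^2/2$ for $i\ne j$. Then $N\le2|\cK|^2/\eta^4$.
\end{lem}

\begin{proof}
Regard $\cK$ as a linear map $H\otimes H\to H$. By hypothesis, its operator norm is at most $1$. The symmetric matrix $\cK(\theta_i,\cdot,\cdot)$ has a unit eigenvector $w_i$ whose eigenvalue satisfies $|\lambda_i|\ge\eta$. Thus
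\[
(\cK\otimes I)(\theta_i\otimes w_i\otimes w_i)=\lambda_i\,w_i\otimes w_i .
\]
Let $\Gamma$ be the Gram matrix of the tensors $w_i\otimes w_i$. Its entries $\langle w_i,w_j\rangle^2$ are nonnegative. For a unit vector $c\in\R^N$, the last identity gives
\[
c^T\Gamma c\le\Big|\sum_i\frac{c_i}{\lambda_i}\,\theta_i\otimes w_i\otimes w_i\Big|^2
\le\frac1{\eta^2}\Big(1+\frac{\eta^2}2\sum_{i\ne j}|c_i||c_j|\Gamma_{ij}\Big)
\le\frac1{\eta^2}+\frac12\|\Gamma\|_\op .
\]
Hence $\|\Gamma\|_\op\le2/\eta^2$. By symmetry of $\cK$, we have $\langle\cK(w_i\otimes w_i),\theta_i\rangle=\lambda_i$. Therefore
\[
N\eta^2\le\sum_i|\cK(w_i\otimes w_i)|^2\le\|\Gamma\|_\op|\cK|^2\le2|\cK|^2/\eta^2 .\qedhere
\]
\end{proof}

\begin{lem}[Exceptional tensors]\label{lem:dict}
For $M\ge d$ and $0<\eta\le1$ there are $\gamma,C>0$, depending only on $M$ and $\eta$, with the following property. There are families $\cU_l\subset\Sym_l$ of unit tensors, for $1\le l\le d$, of total size at most $Cn$, such that if $\theta\in\Sym_l$, $|\theta|\le1$ and $|\langle\theta,u\rangle|\le\gamma$ for all $u\in\cU_l$, then
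\[
|\langle\kappa_m,\theta\otimes b\otimes c\rangle|\le\eta|b||c|
\]
for all $m\le M$ and all tensors $b,c$ of positive orders adding up to $m-l$.
\end{lem}

\begin{proof}
On $H=\T_1\oplus\dots\oplus\T_M$, define
\[
\cK(a,b,c)=\sum_{i,j,k=1}^M\langle\kappa_{i+j+k},\,a_i\otimes b_j\otimes c_k\rangle .
\]
This form is symmetric. By Lemma~\ref{lem:cum}, there is $B=B(M)\ge1$ such that $|\cK(x,\cdot,\cdot)|\le B|x|$ and $|\cK|^2\le B^2n$. The second bound is of order $n$ although $H$ has dimension of order $n^M$.

Put $\eta'=\eta/B$. Among the unit tensors $u\in\Sym_l$ with $\|\cK(u,\cdot,\cdot)\|_\op\ge\eta$, choose a maximal family $\cU_l$ whose pairwise inner products are at most $\eta'^2/2$ in absolute value. Lemma~\ref{lem:tri}, applied to $\cK/B$, gives $|\cU_l|\le2n/\eta'^4$.

Suppose that $\theta\in\Sym_l$ has $|\theta|\le1$ and $\|\cK(\theta,\cdot,\cdot)\|_\op>\eta$. Then $|\theta|\ge\eta'$. By maximality, some $u\in\cU_l$ has $|\langle\theta/|\theta|,u\rangle|>\eta'^2/2$. So the lemma holds with $\gamma=\eta'^3/2$.
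\end{proof}

\subsection{Proof of Theorem~\ref{thm:clt}}

By Lemma~\ref{lem:appell}, $\Var f(X)\le V$ for some $V=V(d)$. Take $R\ge3$ and $\xi$ from Lemma~\ref{lem:mom}(b). Let $\cU$ be the union of the families from Lemma~\ref{lem:dict}, with $M=dR$ and a small $\eta$. Let $\delta=\min(\gamma,\eta)$.

For $3\le r\le R$, apply that lemma with $\theta=T_{j_1}$, $b=T_{j_2}$ and $c=T_{j_3}\otimes\dots\otimes T_{j_r}$. It shows that each term of the sum in \eqref{eq:star} is at most $\eta$ in absolute value. Hence $|\mathrm{cum}_r(f(X))|\le C_{d,R}\,\eta$. This is at most $\xi$ if $\eta$ is small enough in terms of $d$ and $\eps$. \qed

\medskip
For multilinear forms in independent vectors, no exceptional family is needed.

\begin{cor}
Let $d\ge2$ be fixed, and let $X_1,\dots,X_d$ be independent isotropic log-concave vectors. If $|T|=1$ and $\Delta(T)\to0$, then $\langle T,X_1\otimes\dots\otimes X_d\rangle\to N(0,1)$ in $W_2$, uniformly over the dimensions and the laws.
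\end{cor}

\begin{proof}
Take $X=(X_1,\dots,X_d)$. The only nonzero coefficient tensor of this form is the symmetrization of $T$, so $\Delta(f)\le\Delta(T)$. The main term of \eqref{eq:star} vanishes, since mixed cumulants of independent vectors are zero. The variance is $1$, and Lemma~\ref{lem:mom}(b) applies.
\end{proof}

The case $T=I/\sqrt n$ is the qualitative form of the generalized CLT of \cite{JLV}.

\section{From Low Influences to Gaussian Chaos}\label{sec:chaos}

We argue by contradiction along a sequence of isotropic log-concave vectors $X_s$ in $\R^{n_s}$. Fix a free ultrafilter on the indices $s$. We write $\lim$ for the limit along it, and usually omit $s$ from the notation. Any countable collection of such limits is attained along one ordinary subsequence, so Lemma~\ref{lem:mom}(a) remains available.

\subsection{Decomposing a sequence of tensors}

Let $\cS_j$ be the space of bounded sequences of symmetric tensors of order $j$, modulo those with $\lim|T|=0$. It is a Hilbert space with inner product $\lim\langle S,T\rangle$. The operations $\odot$ and $\ct$ are well defined and continuous on these spaces. We call $T\in\cS_j$ \emph{irreducible} if $\lim\Delta(T)=0$. Equivalently, $T$ is orthogonal to $\cS_i\odot\cS_{j-i}$ for all $0<i<j$.

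\begin{lem}\label{lem:dec}
Let $\cN_j\subset\cS_j$, for $j\ge1$, be closed subspaces such that
\[
\cN_i\odot\cN_j\subset\cN_{i+j}\quad\text{for all }i,j,\qquad\qquad
\cN_j\ct\cS_i\subset\cN_{j-i}\quad\text{for }i<j .
\]
Then $\cN_j$ is the closed linear span of the products $S_1\odot\dots\odot S_t$ of total order $j$ in which every factor is irreducible and belongs to one of the spaces $\cN_i$.
\end{lem}

\begin{proof}
Let $T\in\cN_j$ be orthogonal to $\cN_i\odot\cN_{j-i}$ for all $0<i<j$. By induction on $j$, it suffices to show that $T$ is irreducible. Let $P$ denote orthogonal projection onto the relevant space $\cN_i$, and take $S\in\cS_i$ and $S'\in\cS_{j-i}$. Both $T\ct S$ and $T\ct PS'$ are fixed by $P$. Hence
\[
\langle T,S\odot S'\rangle=\langle T\ct S,S'\rangle=\langle T\ct S,PS'\rangle=\langle T\ct PS',S\rangle=\langle T\ct PS',PS\rangle=\langle T,PS\odot PS'\rangle=0.\qedhere
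\]
\end{proof}

To apply the lemma, we need a form of low influence that is preserved by both operations. For $T\in\Sym_j$ and $m\ge3$, let
\[
q_m(T)=\sup_{b,c}\big|T\ct\big(\kappa_m\ct(b\otimes c)\big)\big| .
\]
The supremum is over unit tensors $b,c$ of positive orders for which $\kappa_m\ct(b\otimes c)$ has order between $1$ and $j$. By Lemma~\ref{lem:cum}, $q_m$ is a seminorm with $q_m(T)\le C_m|T|$. We call $T\in\cS_j$ \emph{quiet} if $\lim q_m(T)=0$ for every $m\ge3$.

\begin{lem}\label{lem:quiet}
\begin{enumerate}
\item[(a)] The quiet sequences satisfy the hypotheses of Lemma~\ref{lem:dec}.
\item[(b)] In the setting of Lemma~\ref{lem:dict}, let $T\in\Sym_j$ with $j\le d$ and $|T|\le1$. If $|T\ct u|\le\gamma$ for all $u\in\cU_1\cup\dots\cup\cU_j$, then $q_m(T)\le\eta$ for $m\le M$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The quiet sequences form closed subspaces, since each $q_m$ is continuous. Contractions on disjoint sets of legs commute, so $q_m(T\ct S)\le|S|\,q_m(T)$.

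The product $T\odot T'$ is an average of copies of $T\otimes T'$ with permuted legs. Contract some legs of $T\otimes T'$ with $\kappa_m\ct(b\otimes c)$, and suppose that at least one of them belongs to $T$. Take the singular value decomposition $T'=\sum_a\beta_a\,y_a\otimes t_a$, where $y_a$ carries the contracted legs of $T'$, if any. The squared norm of the result is
\[
\sum_a\beta_a^2\,\big|T\ct\big(\kappa_m\ct((y_a\otimes b)\otimes c)\big)\big|^2\le|T'|^2q_m(T)^2 .
\]
The case where all contracted legs belong to $T'$ is symmetric. Thus $q_m(T\odot T')\le|T'|\,q_m(T)+|T|\,q_m(T')$.

(b) By duality, $q_m(T)$ is the supremum of $\langle\kappa_m,\theta\otimes b\otimes c\rangle$ over unit tensors $b,c$ and over $\theta=T\ct t$ with $|t|=1$. Such a $\theta$ is symmetric and has $|\theta|\le1$. For $u$ of the same order, $|\langle\theta,u\rangle|\le|T\ct u|\le\gamma$. Now apply Lemma~\ref{lem:dict}.
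\end{proof}

\subsection{The limit law}

For a centered Gaussian vector $\zeta$, we write ${:}\zeta_{a_1}\cdots\zeta_{a_t}{:}$ for the Wick product, a polynomial of degree at most $t$ in $\zeta$. The expectation of a product of Wick products is a sum over the pairings of all the factors in which no two factors of the same Wick product are paired. Each pairing is weighted by the product of the corresponding covariances.

\begin{lem}\label{lem:wick}
Let $S_1,\dots,S_q$ be quiet irreducible sequences, and put $Y_a=A[S_a]$. Let $\zeta$ be the centered Gaussian vector with $\E\zeta_a\zeta_b=\lim\E Y_aY_b$. For any fixed finite linear combination, we have
\[
\sum c_{a_1\dots a_t}\,A[S_{a_1}\odot\dots\odot S_{a_t}]\ \longrightarrow\ \Psi(\zeta):=\sum c_{a_1\dots a_t}\,{:}\zeta_{a_1}\cdots\zeta_{a_t}{:}
\]
in $W_2$ along the ultrafilter.
\end{lem}

\begin{proof}
Consider the expectation of a product of variables of the form $A[S_{a_1}\otimes\dots\otimes S_{a_t}]$, where $t=1$ is allowed. Call each of these variables a \emph{row}, and expand by Lemma~\ref{lem:formula}. Every block meets two rows, so it meets two of the factors $S_a$. Each diagram on the rows is therefore also a diagram on the individual factors. We split it into connected components in this finer sense.

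All components have bounded value, by Lemma~\ref{lem:net}(a). A component with at least three factors has value tending to zero. If it has two or more blocks, this follows from irreducibility and Lemma~\ref{lem:net}(b). If it has a single block of size $m$, its value is $O(q_m(S_a))$ for any of its factors $S_a$.

In the remaining diagrams, the components form a pairing of the factors, and paired factors lie in different rows. By Lemma~\ref{lem:formula}, the sum over all ways of joining a given pair $S_a,S_b$ is $\E Y_aY_b$. Hence all joint moments of the rows converge to those of the corresponding Wick products.

Let $F$ be the sum on the left in the statement. Taking rows with $t=1$, we see that the moments of $Y=(Y_1,\dots,Y_q)$ converge to those of $\zeta$. Expanding the square, we also get $\lim\E(F-\Psi(Y))^2=\E(\Psi(\zeta)-\Psi(\zeta))^2=0$. Lemma~\ref{lem:mom}(a) finishes the proof.
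\end{proof}

\subsection{Proof of Theorem~\ref{thm:chaos}}

Suppose that the theorem fails for some $d$ and $\eps$. For each $s\ge d$, let $\gamma_s$ and $C_s$ be the constants of Lemma~\ref{lem:dict} for $M=s$ and $\eta=1/s$. The theorem fails in particular for $\delta=\gamma_s^2$ and $C=C_s$. So there is a vector $X_s$ for which the family given by that lemma does not work. Let $f_s$ be a polynomial witnessing this. We may assume that $\E f_s(X_s)=0$.

By Lemma~\ref{lem:quiet}(b), the sequences of coefficient tensors $T_1,\dots,T_d$ of $f_s$ are quiet. Let $\xi>0$. By Lemmas~\ref{lem:dec} and~\ref{lem:quiet}(a), each $T_j$ is within $\xi$ in $\cS_j$ of a finite linear combination $T_j'$ of products of quiet irreducible sequences. Each product has at most $d$ factors.

Lemma~\ref{lem:appell} gives $\lim\E\big(f_s(X_s)-\sum_jA[T_j']\big)^2\le C_d^2\xi^2$. By Lemma~\ref{lem:wick}, $\sum_jA[T_j']$ converges in $W_2$ to a Gaussian polynomial $\Psi(\zeta)$ of degree at most $d$. If $C_d\xi<\eps$, then $W_2(f_s(X_s),\Psi(\zeta))<\eps$ for some $s$. This contradicts the choice of $f_s$. \qed

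\section{From Gaussian Chaos to the Invariance Principle}\label{sec:inv}

The law of $X$ enters Lemma~\ref{lem:wick} only through the covariances $\E Y_aY_b$. To obtain invariance, we must force these to take their Gaussian values. We prove the following stable form of Theorem~\ref{thm:inv}.

\begin{thm}\label{thm:inv2}
For every $d\ge1$ and $\eps>0$ there are $\delta,C>0$ such that each isotropic log-concave $X$ in $\R^n$ has at most $Cn$ unit vectors $u_i$, and subspaces $\cD_l\subset\Sym_l$ for $2\le l\le d$, with $\kappa_l\in\cD_l$ and $\dim\cD_l\le Cn$, having this property. Let $\Pi_l$ be the orthogonal projection onto $\cD_l$, acting on the first $l$ legs of a tensor. If tensors $T_j\in\Sym_j$ satisfy $\sum_{j=1}^d|T_j|^2\le1$, $|T_j\ct u_i|\le\delta$ and $|\Pi_lT_j|\le\delta$ for all $i$ and all $l\le j$, then
\[
W_2\Big(\sum_jA[T_j](X),\ \sum_jH[T_j](G)\Big)\le\eps .
\]
\end{thm}

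We call $T\in\cS_j$ \emph{off-diagonal} if it is quiet and $\lim|K_{m,l}T|=0$ whenever $2\le l\le j$ and $l<m$.

\begin{lem}\label{lem:off}
The off-diagonal sequences satisfy the hypotheses of Lemma~\ref{lem:dec}.
\end{lem}

\begin{proof}
They form closed subspaces, and $|K_{m,l}(T\ct S)|\le|S|\,|K_{m,l}T|$. By Lemma~\ref{lem:quiet}(a), it remains to show the following. If $T$ and $T'$ are off-diagonal, then applying $K_{m,l}$ to any $l\ge2$ legs of $T\otimes T'$ gives a sequence whose norm tends to zero. We may assume that $|T|,|T'|\le1$.

Suppose that $l'\ge2$ of the chosen legs belong to $T$. The result is then a contraction of $K_{m,l'}T$ with $T'$, so its norm is at most $|K_{m,l'}T|$. The same argument applies with $T$ and $T'$ exchanged.

Otherwise $l=2$, with one leg on each factor. Take singular value decompositions $T=\sum_a\alpha_a\,\theta_a\otimes t_a$ and $T'=\sum_b\beta_b\,y_b\otimes t_b'$, where $\theta_a$ and $y_b$ are vectors. The squared norm of the result is
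\[
\sum_b\beta_b^2\sum_a\alpha_a^2\,|\kappa_m\ct(\theta_a\otimes y_b)|^2 .
\]
Fix $b$ and $\xi>0$. In the inner sum, the terms with $\alpha_a\le\xi$ contribute at most $\xi^2|\kappa_m\ct y_b|^2\le C_m^2\xi^2$. There are at most $\xi^{-2}$ other terms. Each of them is at most $q_m(T)^2$, because $\alpha_a\theta_a=T\ct t_a$. The whole expression is thus at most $C_m^2\xi^2+\xi^{-2}q_m(T)^2$. Take the limit in $s$, and then let $\xi\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv2}]
For $s\ge d$ and any $X$, take the families $\cU_l$ and the constant $\gamma_s$ from Lemma~\ref{lem:dict} with $M=s$ and $\eta=1/s$. Let the vectors $u_i$ be the elements of $\cU_1$. Let $\cD_l$ be spanned by $\kappa_l$, by $\cU_l$, and by those right singular vectors of the maps $K_{m,l}$, for $l<m\le s$, whose singular values exceed $1/s$. These singular vectors are symmetric tensors. For each $m$ there are at most $s^2|\kappa_m|^2$ of them, so $\dim\cD_l\le C_sn$ by Lemma~\ref{lem:cum}. Put $\delta_s=\min(\gamma_s,1/s)$.

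Suppose that the theorem fails for $d$ and $\eps$. Then for every $s$ this construction fails, with $\delta=\delta_s$, for some $X_s$ and some tensors $T_1,\dots,T_d$. These sequences are quiet by Lemma~\ref{lem:quiet}(b), since $|T_j\ct u|\le|\Pi_lT_j|$ for $u\in\cU_l$ with $l\ge2$. They are also off-diagonal, because for $s\ge m$,
\[
|K_{m,l}T_j|\le C_m|\Pi_lT_j|+\frac{|T_j|}s\le\frac{C_m+1}s .
\]

Let $\xi>0$. By Lemmas~\ref{lem:dec} and~\ref{lem:off}, each $T_j$ is within $\xi$ of a finite linear combination $T_j'$ of products of irreducible off-diagonal sequences $S_1,\dots,S_q$.

We compute $\E A[S_a]A[S_b]$ by Lemma~\ref{lem:formula}. A block of size at least three has two or more legs on one of the two tensors. By Lemma~\ref{lem:net}(c), any diagram containing such a block is negligible. Blocks of size two contribute $\kappa_2=I$, exactly as for $G$. Hence
\[
\lim\E A[S_a]A[S_b]=\lim\E H[S_a]H[S_b] .
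\]
All sequences are quiet with respect to $G$, whose higher cumulants vanish. So Lemma~\ref{lem:wick} applies both to $X_s$ and to $G$, and it gives the same limit for $\sum_jA[T_j']$ and $\sum_jH[T_j']$. By Lemma~\ref{lem:appell}, the distance in the theorem has limit at most $C_d\xi$. This is a contradiction when $\xi$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Take the vectors $u_i$ from Theorem~\ref{thm:inv2}. Take the operators $f\mapsto\langle S,\nabla^lf\rangle$, where $S$ runs over a basis of $\cD_l$ and $2\le l\le d$. Write $f(x)=f(0)+\sum_j\langle T_j,x^{\otimes j}\rangle$ with $T_j$ symmetric. The differential equations say exactly that $\Pi_lT_j=0$ for $2\le l\le j$.

In particular, $T_j\ct\kappa_l=0$ for these $l$. Since $\kappa_1=0$ and $\kappa_2=I$, the last identity in \eqref{eq:rules} gives $\langle T_j,x^{\otimes j}\rangle=A[T_j]=H[T_j]$. Therefore
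\[
\sum_j|T_j|^2\le\Var f(G),\qquad \sum_j|T_j\ct u|^2\le\E(\partial_uf(G))^2 .
\]
Theorem~\ref{thm:inv2} now applies, after replacing $\delta$ by its square.
\end{proof}

\subsection{Relation to the Classical CLT for Convex Bodies}

A random direction is a random rotation of a fixed linear function. In this form, the classical theorem extends to harmonic polynomials.

\begin{thm}
For every $d$ and $\eps>0$ there is $C$ with the following property. Let $X$ be isotropic and log-concave in $\R^n$. Let $f$ be a harmonic polynomial of degree at most $d$ with $\Var f(G)\le1$, and let $U$ be a Haar orthogonal matrix. Then
\[
\mathbb{P}_U\big[W_2(f(UX),f(G))>\eps\big]\le C/n ,
\]
where the distance is computed with $U$ fixed.
\end{thm}

\begin{proof}
We may assume that $n$ is large and that $f(0)=0$. Write $f(Ux)=\sum_j\langle T_j^U,x^{\otimes j}\rangle$. The tensors $T_j^U$ are symmetric and traceless. Hence $\sum_j|T_j^U|^2\le1$, and $\sum_jH[T_j^U](G)$ has the law of $f(G)$.

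The traceless tensors in $\Sym_l$ form an irreducible representation of the orthogonal group, of dimension at least $c_ln^l$. The quadratic form $S\mapsto\E_U|T_j^U\ct S|^2$ is invariant, depends only on the projection of $S$ onto this representation, and has trace at most $1$. By Schur's lemma,
\begin{equation}\label{eq:schur}
\E_U|T_j^U\ct S|^2\le C_ln^{-l}|S|^2\qquad\text{for }S\in\T_l,\ l\le j .
\end{equation}
Summing over an orthonormal basis of $\cD_l$ gives $\E_U|\Pi_lT_j^U|^2\le C/n$.

For a unit vector $u$, the quantity $|T_j^U\ct u|^2$ is a positive semidefinite quadratic form of trace at most $1$, evaluated at a uniform unit vector. Its second moment is at most $3/n^2$. By a union bound over the vectors $u_i$, the hypotheses of Theorem~\ref{thm:inv2}, with accuracy $\eps/2$, hold except with probability $C/n$.

It remains to pass from monomials to Appell polynomials. Let $\mu_l=\E X^{\otimes l}$. By \eqref{eq:appell},
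\[
\langle T_j^U,x^{\otimes j}\rangle=A[T_j^U]+\sum_{l=2}^j\binom jlA[T_j^U\ct\mu_l] .
\]
The tensor $\mu_l$ is a sum of tensor products of at most $l/2$ cumulants. So $|\mu_l|^2\le C_ln^{l/2}$ by Lemma~\ref{lem:cum}. By \eqref{eq:schur} and Lemma~\ref{lem:appell}, the last sum has mean square at most $C/n$, over $U$ and $X$ together. Markov's inequality completes the proof.
\end{proof}

\appendix
\section{Proofs Omitted from Section~\ref{sec:prelim}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:appell}]
Symmetrization does not increase the norm, so we may assume that $T$ is symmetric. The case $j=0$ is trivial. For $j\ge1$, let $v_1,\dots,v_n$ be an orthonormal basis. Theorem~\ref{thm:kls} and \eqref{eq:rules} give
\[
\E A[T]^2\le Kj^2\sum_i\E A[T\ct v_i]^2 .
\]
Since $\sum_i|T\ct v_i|^2=|T|^2$, the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cum}]
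For small $z$ and $w$, equation \eqref{eq:appell} gives
\[
\exp\big(\Lambda(z+w)-\Lambda(z)-\Lambda(w)\big)=\E\,e_z(X)e_w(X)=1+\sum_{i,j\ge1}\langle B_{ij},z^{\otimes i}\otimes w^{\otimes j}\rangle ,
\]
where $B_{ij}=\E[A_i(X)\otimes A_j(X)]/(i!\,j!)$. By Lemma~\ref{lem:appell} and Cauchy--Schwarz, $B_{ij}$ has operator norm at most $K^{(i+j)/2}$ as a bilinear form on $\T_i\times\T_j$.

Take logarithms and compare the terms of degree $i$ in $z$ and degree $j$ in $w$. On the left we obtain the flattening of $\kappa_{i+j}/(i!\,j!)$. On the right we obtain a finite linear combination, with coefficients depending only on $i$ and $j$, of the forms $B_{i_1j_1}\otimes\dots\otimes B_{i_tj_t}$, symmetrized separately in the two arguments. Operator norms multiply under tensor products and do not increase under symmetrization. Hence $\Delta(\kappa_m)\le C_m$. Finally, the flattening that separates one leg has rank at most $n$, so $|\kappa_m|^2\le n\,\Delta(\kappa_m)^2$.
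\end{proof}

\end{document}
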